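\documentclass[11pt]{article}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\K}{\mathrm{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\JS}{\mathcal{Z}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bott}{\operatorname{bott}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}

\title{\uppercase{Stability of rotation relations for all simple noncommutative tori}}
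\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Theta=(\theta_{jk})$ be any nondegenerate real skew-symmetric $n\times n$ matrix, $n\geq 2$. Let $\A$ be a unital $C^*$-algebra which has stable rank one, or has strict comparison, or is $\JS$-stable, or is purely infinite simple. We prove that unitaries $u_1,\dots,u_n\in\A$ which almost satisfy
\[
u_ku_j=e^{2\pi i\theta_{jk}}u_ju_k,\quad j,k=1,2,\dots,n,
\]
are close to unitaries satisfying these relations exactly if and only if the map $\K_0(\A_\Theta)\to\K_0(\A)$ which they induce is positive. The constants do not depend on $\A$, which need not be simple, separable or nuclear. When $\K_0(\A)$ is ordered by traces, positivity amounts to $2^{n-1}-1$ explicit and independent trace conditions. Chakraborty and Hua obtained such a result for strongly totally irrational $\Theta$ and simple $\A$ of tracial rank at most one. We also show that the conclusion fails for every degenerate $\Theta$, and that neither of the two hypotheses on $\A$ can be omitted.
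\end{abstract}

\section{Introduction}

A real skew-symmetric matrix $\Theta=(\theta_{jk})_{n\times n}$, $n\geq2$, determines the noncommutative torus $\A_\Theta$, the universal $C^*$-algebra on unitaries $\fu_1,\dots,\fu_n$ which satisfy the \emph{rotation relations}
\[
\fu_k\fu_j=e^{2\pi i\theta_{jk}}\fu_j\fu_k,\quad j,k=1,2,\dots,n.
\]
It is simple precisely when $\Theta$ is \emph{nondegenerate}, that is, when no nonzero $x\in\Z^n$ has $\Theta x\in\Z^n$. We call an $n$-tuple $u=(u_1,\dots,u_n)$ of unitaries in a unital $C^*$-algebra a \emph{$\delta$-representation} of $\Theta$ if
\[
\|u_ku_j-e^{2\pi i\theta_{jk}}u_ju_k\|\leq\delta,\quad j,k=1,2,\dots,n,
\]
and an \emph{exact representation} if this holds with $\delta=0$. Put $\|u-\tilde u\|=\max_j\|u_j-\tilde u_j\|$. The stability problem asks which $\delta$-representations lie near exact ones.

For two almost commuting unitary matrices, Voiculescu \cite{Voi} showed that a commuting pair need not exist nearby. Exel and Loring \cite{EL} explained this by the Bott invariant, which turned out to be the only obstruction (\cite{ELP,GL}). Hua and Lin \cite{HL} treated $n=2$ and $\theta_{12}\in(-\frac12,\frac12)$ in simple $C^*$-algebras of tracial rank zero. Hua and Wang \cite{HW} treated nondegenerate $3\times3$ matrices in simple $C^*$-algebras of tracial rank at most one and in nuclear purely infinite simple $C^*$-algebras. They also showed by an example that their theorem on tracial rank at most one does not extend to degenerate $3\times 3$ matrices. The obstructions in these two papers are the numbers
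\begin{equation}\label{eq:log}
\frac{1}{2\pi i}\,\tau\big(\log(e^{-2\pi i\theta_{jk}}u_ku_ju_k^*u_j^*)\big),
\end{equation}
where $\tau$ is a tracial state. For general $n$, Chakraborty and Hua proved the following.

\begin{theorem}[\cite{CH}]\label{thm:CH}
Suppose that $\Theta$ is strongly totally irrational. Given $\ep>0$, one can find $\delta>0$ such that a $\delta$-representation $u$ in a unital simple separable $C^*$-algebra of tracial rank at most one is within $\ep$ of an exact representation, provided that $\tau(R_I(u))=\tau_\Theta(P_I)$ for all tracial states $\tau$ and all nonempty $I\subset\{1,\dots,n\}$ of even cardinality.
\end{theorem}

Here $\tau_\Theta$ is the canonical trace, the $P_I\in\A_\Theta$ are the Rieffel-type projections constructed in \cite{CH}, and $R_I(u)$ is a projection obtained by substituting $u$ into a polynomial approximation of $P_I$. Strong total irrationality requires $1$ and all the pfaffian minors of $\Theta$ to be rationally independent, and certain ratios of these minors to lie in $(0,1)$. It already excludes $\A_\theta\otimes\A_\theta$ for irrational $\theta$.

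In this paper we determine exactly which matrices $\Theta$ admit such a theorem, and we allow much more general ambient algebras.

\begin{definition}\label{def:adm}
A unital $C^*$-algebra $\A$ is \emph{admissible} if at least one of the following holds:
\begin{itemize}
\item[(a)] $\A$ has stable rank one;
\item[(b)] $\A$ has strict comparison, in the sense of Notation \ref{not};
\item[(c)] $\A\cong\A\otimes\JS$, where $\JS$ is the Jiang--Su algebra;
\item[(d)] $\A$ is purely infinite and simple.
\end{itemize}
\end{definition}

For small $\delta$, a $\delta$-representation $u$ in $\A$ induces a homomorphism $\kappa_u:\K_0(\A_\Theta)\to\K_0(\A)$ (Definition \ref{def:kappa}). Our main result says that its positivity is the only obstruction.

\begin{theorem}[cf.\ Theorem \ref{thm:main}]\label{thm:A}
Let $\Theta$ be nondegenerate. For every sufficiently small $\ep>0$ there exists $\delta>0$, depending only on $\ep$ and $\Theta$, with the following property. A $\delta$-representation $u$ in an admissible $C^*$-algebra $\A$ is within $\ep$ of an exact representation in $\A$ if and only if
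$\kappa_u(\K_0(\A_\Theta)_+)\subset\K_0(\A)_+$.
\end{theorem}

We say that $\K_0(\A)$ is \emph{ordered by traces} if every class which is strictly positive on all tracial states belongs to $\K_0(\A)_+$. In this case the criterion can be written down without reference to any projection of $\A_\Theta$. Let $\fv_1,\dots,\fv_n$ be the generators of $\A_{-\Theta}$. The unitaries $w_j=u_j\otimes\fv_j$ almost commute, and we write $w=u\otimes\fv$. For $I\subset\{1,\dots,n\}$ with $|I|=2p>0$, choose anticommuting self-adjoint unitaries $\gamma_0$, $\gamma_j$ ($j\in I$) in $M_{2^p}$ and put
\begin{equation}\label{eq:H}
H_I(w)=\sum_{j\in I}\operatorname{Im}w_j\otimes\gamma_j+\Big(\sum_{j\in I}(1-\operatorname{Re}w_j)-1\Big)\otimes\gamma_0 .
\end{equation}
This self-adjoint element is invertible when $\delta$ is small. We say that $u$ satisfies the \emph{trace conditions} if
\begin{equation}\label{eq:tc}
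(\tau\otimes\tau_{-\Theta}\otimes\Tr)\big(\sgn H_I(u\otimes\fv)\big)=0
\end{equation}
for all tracial states $\tau$ on $\A$ and all such $I$. For $|I|=2$ this is the vanishing of (\ref{eq:log}).

\begin{theorem}[cf.\ Theorem \ref{thm:trace}]\label{thm:B}
In Theorem \ref{thm:A}, suppose also that $\K_0(\A)$ is ordered by traces. Then $u$ is within $\ep$ of an exact representation if and only if it satisfies the trace conditions.
\end{theorem}

This applies to all unital simple $C^*$-algebras of tracial rank at most one, and so contains Theorem \ref{thm:CH} (see Remark \ref{rem:CH}). It also applies to every unital exact $C^*$-algebra which is $\JS$-stable or has strict comparison, simple or not. In purely infinite simple algebras there is no obstruction at all.

One would like Theorem \ref{thm:B} to hold for every $\Theta$ and every unital $C^*$-algebra. We show that this is false, and that none of the three hypotheses can be dropped.

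\begin{theorem}[cf.\ Appendices I and II]\label{thm:C}
\leavevmode
\begin{itemize}
\item[(1)] For every degenerate $\Theta$, the conclusions of Theorems \ref{thm:A} and \ref{thm:B} fail in a unital AF algebra whose $\K_0$-group is ordered by traces. If $n\geq3$, this algebra can be taken simple with a unique tracial state.
\item[(2)] For every nondegenerate $\Theta$, the conclusion of Theorem \ref{thm:B} fails in some unital simple AH algebra of stable rank one.
\item[(3)] For every nondegenerate $\Theta$ and every $\delta>0$, there is a unital $C^*$-algebra with $\K_0=0$ and no tracial states which contains a $\delta$-representation but no exact representation.
\end{itemize}
\end{theorem}

In particular, for $n\geq3$ the trace conditions characterize stability in simple $C^*$-algebras of tracial rank at most one if and only if $\Theta$ is nondegenerate. We do not obtain an explicit $\delta(\ep)$, nor a replacement for the trace conditions when $\Theta$ is degenerate.

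The proofs in \cite{CH,HW} use existence and uniqueness theorems for maps into the ambient algebra. Theorems of that kind are now available for many simple $\JS$-stable targets \cite{CGSTW}, and for simple exact monotracial targets with both stable rank one and strict comparison \cite{ELN}. We know of none for general admissible targets, and we use none. Instead we build the exact representation along a Goodearl-type model \cite{Goo} of $\A_\Theta$. The key step is Lemma \ref{lem:compress}: a unitary can be pushed into an arbitrarily small corner along a path whose length is bounded by a universal constant.

The paper is arranged as follows. Section \ref{sec:pre} fixes notation and states the results we quote. Section \ref{sec:bott} identifies the trace conditions in terms of $\kappa_u$. Section \ref{sec:stab} contains the proofs of Theorems \ref{thm:A} and \ref{thm:B}. The examples for Theorem \ref{thm:C} are in the two appendices.

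\section{Preliminaries}\label{sec:pre}

\begin{notation}\label{not}
Let $\A$ be a unital $C^*$-algebra. We write $U(\A)$ for its unitary group, $U_0(\A)$ for the identity component, $T(\A)$ for the tracial states and $QT(\A)$ for the normalized $2$-quasitraces. If $\A$ is exact, then $QT(\A)=T(\A)$ (\cite{Haa}). Each $\tau\in QT(\A)$ extends to $M_\infty(\A)$, and it gives a state $\tau_*$ on $\K_0(\A)$ and a dimension function $d_\tau(a)=\lim_k\tau(a^{1/k})$. Cuntz subequivalence is denoted by $\precsim$.

We say that $\A$ has \emph{strict comparison} if $QT(\A)\neq\emptyset$, and $a\precsim b$ whenever $a,b\in M_\infty(\A)_+$ satisfy $d_\tau(a)<d_\tau(b)$ for all $\tau\in QT(\A)$. We do not require $b$ to be full. So for non-simple algebras this is stronger than almost unperforation of the Cuntz semigroup.

For $w,w'\in U(\A)$ we write $w\sim_\lambda w'$ if they are joined in $U(\A)$ by a path of length at most $\lambda$. Homotopic unitaries satisfy this for some $\lambda$. The usual rotations give
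\begin{equation}\label{eq:rot}
\diag(w,1)\sim_\pi\diag(1,w),\qquad \diag(w^*,w)\sim_\pi\diag(1,1).
\end{equation}
\end{notation}

\begin{theorem}[\cite{Ell84,Phi06}]\label{thm:torus}
For every $\Theta$ we have $\K_0(\A_\Theta)\cong\K_1(\A_\Theta)\cong\Z^{2^{n-1}}$, and all tracial states on $\A_\Theta$ induce the same map on $\K_0$. If $\Theta$ is nondegenerate, then $\A_\Theta$ is a simple AT algebra of real rank zero with unique tracial state $\tau_\Theta$, and
\[
\K_0(\A_\Theta)_+=\{0\}\cup\{x:(\tau_\Theta)_*(x)>0\}.
\]
In particular, $(\tau_\Theta)_*$ is then the only state on $\K_0(\A_\Theta)$.
\end{theorem}

\begin{theorem}[\cite{BDR,Ell93}]\label{thm:AT}
A unital simple AT algebra with a unique tracial state has real rank zero. Unital simple AT algebras of real rank zero are classified by $(\K_0,\K_0^+,[1],\K_1)$.
\end{theorem}

\begin{theorem}[\cite{Rie83,Rie87}; \cite{Jia}; \cite{Cun,Phi94}]\label{thm:nonstable}
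Let $\A$ be of type {\rm(a)}, {\rm(c)} or {\rm(d)} in Definition \ref{def:adm}. Then $U(\A)/U_0(\A)\to\K_1(\A)$ is bijective, and full projections in $M_\infty(\A)$ with the same $\K_0$-class are equivalent. In case {\rm(a)} fullness is not needed. In case {\rm(d)}, every $\K_0$-class is the class of a nonzero projection, and every element of $U_0(\A)$ is a limit of unitaries with finite spectrum.
\end{theorem}

\begin{theorem}[\cite{Ror04}, with {\cite[Proposition 6.2]{ERS}}]\label{thm:Zcomp}
Let $\A$ be unital and $\JS$-stable. If $a\in M_\infty(\A)_+$, $P\in M_\infty(\A)$ is a full projection, and $d_\tau(a)<\tau(P)$ for all $\tau\in QT(\A)$, then $a\precsim P$.
\end{theorem}

It follows that $\K_0(\A)$ is ordered by traces in case (d), and in cases (b) and (c) if $\A$ is exact. A unital simple $C^*$-algebra of tracial rank at most one has stable rank one, and its $\K_0$-group is ordered by traces (\cite[Theorems 3.6.10 and 3.7.2]{Lin}).

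Following Exel's soft torus \cite{Exe}, let $\mathcal S_\delta$ be the universal $C^*$-algebra generated by a $\delta$-representation $U=(U_1,\dots,U_n)$ of $\Theta$. A $\delta$-representation $u$ in $\A$ is the same as a unital homomorphism $\pi_u:\mathcal S_\delta\to\A$. As $\delta$ decreases to $0$, the algebras $\mathcal S_\delta$ and their quotient maps form an inductive system with limit $\A_\Theta$. Since $\K_0(\A_\Theta)$ is free of finite rank, continuity of $\K$-theory gives $\delta_0\in(0,1)$ and a homomorphism
\[
s:\K_0(\A_\Theta)\to\K_0(\mathcal S_{\delta_0}),\qquad s([1])=[1],
\]
which is a section of the map induced by $\mathcal S_{\delta_0}\to\A_\Theta$. Any two choices of $s$ agree in $\K_0(\mathcal S_\delta)$ for small $\delta$. We fix $\delta_0$ and $s$, and put $\ep_0=\delta_0/4$.

\begin{definition}\label{def:kappa}
For a $\delta_0$-representation $u$ in $\A$, let $\kappa_u=(\pi_u)_*\circ s$.
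\end{definition}

The map $\kappa_u$ preserves the class of the unit. It is natural for unital homomorphisms, additive for direct sums, and constant along norm continuous paths of $\delta_0$-representations.

\begin{lemma}\label{lem:nec}
Let $\tilde u$ be an exact representation in $\A$, and let $\psi:\A_\Theta\to\A$ be the corresponding homomorphism. If $u$ is an $n$-tuple of unitaries with $\|u-\tilde u\|\leq\ep_0$, then $\kappa_u=\psi_*$. In particular, $\kappa_u$ is positive, and $\tau_*\circ\kappa_u=(\tau_\Theta)_*$ for all $\tau\in T(\A)$.
\end{lemma}
\begin{proof}
The unitaries $\tilde u_j\exp(t\log(\tilde u_j^*u_j))$, $0\leq t\leq1$, stay within $\ep_0$ of $\tilde u_j$. So they form a path of $\delta_0$-representations, and $\kappa_u=\kappa_{\tilde u}=\psi_*$. The last assertion follows from Theorem \ref{thm:torus}.
\end{proof}

\section{Higher dimensional Bott classes and the trace conditions}\label{sec:bott}

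In this section $\Theta$ is arbitrary, and $I,J$ denote nonempty subsets of $\{1,\dots,n\}$ of even cardinality. There are $2^{n-1}-1$ of them. For almost commuting unitaries, (\ref{eq:H}) is the Wilson--Dirac operator; its relation to higher index theory is studied by Kubota in \cite{Kub}.

Let $z=(z_1,\dots,z_n)$ be the coordinate functions of $\T^n$, let $|I|=2p$, and put $a_j=1-\operatorname{Re}z_j\geq0$. Since $(\operatorname{Im}z_j)^2=2a_j-a_j^2$, we have
\[
H_I(z)^2=1+\sum_{j,k\in I,\ j\neq k}a_ja_k\geq1 .
\]
The coefficients of $H_I(z)$, after normalization, define a map $\T^I\to S^{2p}$. The point corresponding to $-\gamma_0$ has the single preimage $(1,\dots,1)$, at which the map is a local diffeomorphism. So the map has degree $\pm1$, and
\[
\beta_I=[\chi_{(0,\infty)}(H_I(z))]-2^{p-1}[1]\in\K_0(C(\T^n))
\]
has Chern character $\pm\bigwedge_{j\in I}dx_j$. As the Chern character is injective on tori, $\beta_I$ has the following properties. It has rank zero. It vanishes on the subtorus $z_j=1$ for each $j\in I$. If $I$ is divided into pairs, then $\beta_I$ is, up to sign, the product of the ordinary Bott elements of these pairs.

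\begin{definition}
For an $n$-tuple $w$ of unitaries with sufficiently small commutators, $H_I(w)$ is invertible, and we put
\[
\bott_I(w)=[\chi_{(0,\infty)}(H_I(w))]-2^{p-1}[1].
\]
For a $\delta$-representation $u$ of $\Theta$ in $\A$, with $\delta$ small, and for $\tau\in T(\A)$, we put
\[
\nu_I(u,\tau)=(\tau\otimes\tau_{-\Theta})_*\big(\bott_I(u\otimes\fv)\big)
=\tfrac12(\tau\otimes\tau_{-\Theta}\otimes\Tr)\big(\sgn H_I(u\otimes\fv)\big).
\]
\end{definition}

By continuity of $\K$-theory on soft tori, each of the finitely many identities just listed for the $\beta_I$ also holds for $\bott_I(w)$ once the commutators are small enough. The Exel trace formula (\cite[Theorem 3.7]{HL}) states that the trace of the Bott element of a pair $w_j,w_k$ is $\pm\frac1{2\pi i}\tau(\log(w_kw_jw_k^*w_j^*))$, with a universal sign. Hence $\nu_{\{j,k\}}(u,\tau)$ is the number (\ref{eq:log}), up to sign.

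Let $\Omega_m=\diag(e^{2\pi i/m},e^{4\pi i/m},\dots,1)\in M_m$, and let $S_m\in M_m$ be the cyclic shift. For large $m$, the pairs $(\Omega_m,S_m)$ and $(\Omega_m,S_m^*)$ have Bott invariants $1$ and $-1$, in some order.

\begin{lemma}\label{lem:matrices}
For each $J$ there are $n$-tuples $a^J$ of unitary matrices, with arbitrarily small commutators, such that $\bott_I(a^J)\neq0$ if and only if $I=J$.
\end{lemma}
\begin{proof}
Divide $J$ into $p$ pairs. For $\sigma\in\{\pm1\}^p$, define a tuple $a^\sigma$ in $M_m^{\otimes p}$ as follows. Its entries at the $i$-th pair are $\Omega_m$ and $S_m^{\sigma_i}$ in the $i$-th tensor factor. Its entries outside $J$ are $1$.

Suppose that $I$ is not a union of these pairs. Then for some $j\in I$ the entry $a^\sigma_j$ commutes with the other entries indexed by $I$, and it can be deformed to $1$ through unitaries which still do. Thus $\bott_I(a^\sigma)=0$. If $I$ is the union of the pairs with index in $F\subset\{1,\dots,p\}$, then
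\[
\bott_I(a^\sigma)=\pm m^{p-|F|}\prod_{i\in F}\sigma_i,
\]
where the sign does not depend on $\sigma$. Let $a^J$ be the direct sum of the $a^\sigma$ over all $\sigma$ with $\prod_i\sigma_i=1$. For nonempty $F$, the sum of $\prod_{i\in F}\sigma_i$ over these $\sigma$ is nonzero only when $F=\{1,\dots,p\}$.
\end{proof}

\begin{theorem}\label{thm:bott}
There exists $\delta_1\in(0,\delta_0]$, depending only on $\Theta$, such that for every $\delta_1$-representation $u$ in a unital $C^*$-algebra $\A$ and every $\tau\in T(\A)$,
\[
\tau_*\circ\kappa_u=(\tau_\Theta)_*\quad\text{if and only if}\quad\nu_I(u,\tau)=0\ \text{ for all }I.
\]
\end{theorem}
\begin{proof}
The unitaries $\fu_j\otimes\fv_j$ commute, so they define a homomorphism $\Delta:C(\T^n)\to\A_\Theta\otimes\A_{-\Theta}$. The $\K$-groups of $\A_\Theta$ are free, so by the K\"unneth theorem \cite{Sch} we can write
\[
\Delta_*(\beta_I)=\sum_a x_a\times y_a+\sum_b x_b'\times y_b',
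\]
where $x_a,y_a$ are $\K_0$-classes and $x_b',y_b'$ are $\K_1$-classes. Put
\[
\lambda_I=\sum_a(\tau_{-\Theta})_*(y_a)\,x_a\in\K_0(\A_\Theta)\otimes\R .
\]
The algebra $\A_\Theta\otimes\A_{-\Theta}$ is the inductive limit of the algebras $\mathcal S_\delta\otimes\A_{-\Theta}$. So for some $\delta_1$ the $x_b'$ lift to classes $\tilde x_b'\in\K_1(\mathcal S_{\delta_1})$ with
\[
\bott_I(U\otimes\fv)=\sum_a s(x_a)\times y_a+\sum_b\tilde x_b'\times y_b'\quad\text{in }\K_0(\mathcal S_{\delta_1}\otimes\A_{-\Theta}).
\]
A product of two $\K_1$-classes is the image of the Bott element of $C(\T^2)$ under a homomorphism, and so every trace vanishes on it. Applying $\pi_u\otimes\mathrm{id}$ and $\tau\otimes\tau_{-\Theta}$, we obtain
\begin{equation}\label{eq:nu}
\nu_I(u,\tau)=(\tau_*\circ\kappa_u)(\lambda_I).
\end{equation}
Taking $u=\fu$ gives $(\tau_\Theta)_*(\lambda_I)=0$, since $\beta_I$ has rank zero. Both $\tau_*\circ\kappa_u$ and $(\tau_\Theta)_*$ take the value $1$ at $[1]$. It therefore remains to show that $[1]$ and the $\lambda_I$ form a basis of $\K_0(\A_\Theta)\otimes\R$. There are $2^{n-1}$ of them, so linear independence suffices.

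Take $a^J$ in $M_N$ as in Lemma \ref{lem:matrices}, and let $u^J_j=\fu_j\otimes a^J_j$. Then $u^J\otimes\fv$ is the image under $\Delta\otimes\mathrm{id}$ of the tuple $(z_j\otimes a_j^J)_j$ in $C(\T^n)\otimes M_N$. The rank of a projection over $\T^n$ is constant, and evaluation at $(1,\dots,1)$ gives
\[
\nu_I(u^J,\tau_\Theta\otimes\tr)=\tr_*(\bott_I(a^J)),
\]
where $\tr$ is the normalized trace. By (\ref{eq:nu}) we have found a linear functional which is nonzero on $\lambda_I$ exactly when $I=J$. So the $\lambda_I$ are linearly independent. They lie in the kernel of $(\tau_\Theta)_*$, and $[1]$ does not.
\end{proof}

\begin{remark}
The tuple $u^J$ in $M_N(\A_\Theta)$ violates the condition for $J$ and satisfies all the others. So none of the $2^{n-1}-1$ trace conditions is redundant.
\end{remark}

\begin{remark}\label{rem:CH}
A strongly totally irrational $\Theta$ is nondegenerate, and then $[1]$ and the $[P_I]$ generate $\K_0(\A_\Theta)$ (\cite{CH}). For small $\delta$ the class $[R_I(U)]\in\K_0(\mathcal S_\delta)$ lifts $[P_I]$. Hence $[R_I(u)]=\kappa_u([P_I])$ once $\delta$ is small enough. The hypothesis of Theorem \ref{thm:CH} thus says that $\tau_*\circ\kappa_u=(\tau_\Theta)_*$ for all $\tau$, which is equivalent to (\ref{eq:tc}).
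\end{remark}

\section{Stability of rotation relations in admissible $C^*$-algebras}\label{sec:stab}

Throughout this section $\Theta$ is nondegenerate, $G=\K_0(\A_\Theta)$ and $r=2^{n-1}$.

We first outline the proof. We present $\A_\Theta$ as generated by an AF algebra $D$ and $r$ unitaries, each of which agrees with an element of $D$ outside an arbitrarily small corner. A $\delta$-representation gives a homomorphism on a finite stage of this presentation. Positivity of $\kappa_u$ allows us to extend its finite dimensional part to $D$. We then push the $r$ unitaries into smaller and smaller corners. Each step changes them by a homotopy of bounded length, and such a change can be absorbed, up to a small error, by a unitary conjugation.

For $m\geq2$ put
\[
\Lambda_m=\diag\big(e^{\pm\pi il/m}:1\leq l\leq m-1\big)\in M_{2m-2},\qquad
\Gamma_m=(1\oplus1\oplus\Lambda_m)^{\oplus m}\in M_{2m^2}.
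\]
Let $m_k=2^k$. Since $G$ is a simple dimension group, there is a unital simple infinite dimensional AF algebra $D=\overline{\bigcup_k D_k}$ with $(\K_0(D),\K_0(D)_+,[1])=(G,G_+,[1])$. It has a unique tracial state, and we write $|p|$ for the trace of a projection $p\in D$. Passing to a subsequence, we may assume the following.
\begin{itemize}
\item Each map $\K_0(D_k)\to G$ is onto. In particular, $D_k$ has at least $r$ simple summands.
\item Each summand of $D_k$ embeds in each summand of $D_{k+1}$ with multiplicity greater than $2m_k^2$.
\end{itemize}
For $1\leq j\leq r$, choose minimal projections $e_{k,j}$ in the $j$-th summand of $D_k$ with $e_{k+1,j}\leq e_{k,j}$. Choose a unitary $c_{k,j}$ of $(e_{k,j}-e_{k+1,j})D_{k+1}(e_{k,j}-e_{k+1,j})$ which, in every summand, is unitarily equivalent to the direct sum of $\Gamma_{m_k}$ and an identity matrix.

Let $C_k\supset D_k$ be obtained by tensoring the first $r$ summands of $D_k$ with $C(\T)$, and let $z_{k,j}=e_{k,j}\otimes z$. A unital homomorphism $C_k\to\A$ is the same as a unital homomorphism $\varphi:D_k\to\A$ together with unitaries in the $r$ corners $\varphi(e_{k,j})\A\varphi(e_{k,j})$. We embed $C_k$ in $C_{k+1}$ by the inclusion on $D_k$ and by
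\begin{equation}\label{eq:connect}
z_{k,j}=z_{k+1,j}+c_{k,j}.
\end{equation}

\begin{lemma}\label{lem:model}
The algebra $B=\overline{\bigcup_kC_k}$ is isomorphic to $\A_\Theta$, and the inclusion $D\subset B$ induces an order isomorphism on $\K_0$.
\end{lemma}
\begin{proof}
The inclusions $D_k\subset C_k$ induce order isomorphisms on $\K_0$. The classes of the $z_{k,j}$ form a basis of $\K_1(C_k)$, and these bases correspond under (\ref{eq:connect}). So $B$ and $\A_\Theta$ have the same invariant. By Theorem \ref{thm:AT} it suffices to prove that $B$ is simple with a unique tracial state.

Let $0\neq a\in C_k$ and $l\geq k$. We have an orthogonal sum $z_{k,j}=z_{l+1,j}+c_{l,j}+\dots+c_{k,j}$. So the restriction to $C_k$ of any irreducible representation of $C_{l+1}$ contains each finite dimensional summand of $C_k$, and the evaluation of each other summand at each eigenvalue of $\Gamma_{m_l}$. For large $l$ one of these is nonzero on $a$. Thus $a$ is full in $C_{l+1}$, and $B$ is simple.

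Let $e^{(j)}_{ii'}$ be matrix units for the $j$-th summand of $D_k$ with $e^{(j)}_{11}=e_{k,j}$. For $l>k$ put $E_l=\sum_{j\leq r}\sum_ie^{(j)}_{i1}e_{l,j}e^{(j)}_{1i}$. This projection commutes with $C_k$, we have $(1-E_l)C_k\subset D_l$, and $|E_l|\to0$ as $l\to\infty$. Hence a tracial state on $B$ is determined by its restriction to $D$.
\end{proof}

From now on we identify $B$ with $\A_\Theta$. We use $\iota$ for the maps from $\K_0(D_k)=\K_0(C_k)$ to $G$.

The next three lemmas are the only places where admissibility is used. The first is a substitute for Theorem \ref{thm:nonstable} in case (b).

\begin{lemma}\label{lem:stiefel}
Let $\A$ have strict comparison, and let $e,p\in M_\infty(\A)$ be projections with $3\tau(e)<\tau(p)$ for all $\tau\in QT(\A)$. Let $v_0,v_1$ be partial isometries with $v_i^*v_i=e$ and $v_iv_i^*\leq p$. Then there is a unitary $y\in pM_\infty(\A)p$ with $yv_0=v_1$ and $y\sim_4p$.
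\end{lemma}
\begin{proof}
Put $p_i=v_iv_i^*$ and $a=p_0+p_1$. For a small $\eta>0$ let $b=(\eta p-a)_+$. Since $a+b\geq\eta p$, we have $\tau(p)\leq2\tau(e)+d_\tau(b)$. Hence $d_\tau(b)>\tau(e)$ for all $\tau\in QT(\A)$, and $e\precsim b$. So there is $v$ with $v^*v=e$ and with $vv^*$ in the hereditary subalgebra generated by $b$. Then
\[
\|p_iv\|^2\leq\|v^*av\|\leq\eta .
\]
Let $v_i'$ be the polar part of $(p-p_i)v$. It has initial projection $e$, its range is orthogonal to $p_i$, and $\|v_i'-v\|\to0$ as $\eta\to0$. A rotation of length $\pi/2$ carries $v_0$ to $v_0'$, and another carries $v_1'$ to $v_1$. Finally, the polar part of
\[
v_1'v_0'^*+(p-v_1'v_1'^*)(p-v_0'v_0'^*)
\]
is a unitary of the corner which carries $v_0'$ to $v_1'$, and it is close to $p$ if $\eta$ is small. Let $y$ be the product of these three unitaries.
\end{proof}

\begin{lemma}\label{lem:full}
Let $\A$ be admissible, and let $\kappa:G\to\K_0(\A)$ be a positive homomorphism with $\kappa([1])=[1]$. Then:
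\begin{itemize}
\item[(1)] for each nonzero $x\in G_+$, $\kappa(x)$ is the class of a full projection in $M_\infty(\A)$;
\item[(2)] full projections in $M_\infty(\A)$ with the same $\K_0$-class are equivalent.
\end{itemize}
\end{lemma}
\begin{proof}
Since $G$ has only one state, $\tau_*\circ\kappa=(\tau_\Theta)_*$ for all $\tau\in QT(\A)$.

(1) Write $\kappa(x)=[P]$, and choose $m$ with $m(\tau_\Theta)_*(x)>1$. In case (a), $m[P]-[1]$ is positive, so $1\precsim P^{\oplus m}$ by cancellation. In case (b) the same follows from comparison. In both cases $P$ is full. Case (d) is contained in Theorem \ref{thm:nonstable}.

In case (c), write $\A=\A'\otimes\JS$ and $\kappa(x)=[P_1]-[P_2]$ with $P_1$ full. Choose $b_0\in\JS_+$ of norm one whose dimension, for the trace of $\JS$, is less than $(\tau_\Theta)_*(x)$. Put $b=1\otimes b_0$. Then $d_\tau(P_2\oplus b)<\tau(P_1)$ for all $\tau\in QT(\A)$, so $P_2\oplus b\precsim P_1$ by Theorem \ref{thm:Zcomp}. Hence there is $t$ with
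\[
t^*t=P_2\oplus(b-\tfrac12)_+,\qquad tt^*\in P_1M_\infty(\A)P_1 .
\]
The projection $P_1-t(P_2\oplus0)t^*$ has class $\kappa(x)$. It Cuntz dominates the full element $(b-\frac12)_+$, and so it is full.

(2) By Theorem \ref{thm:nonstable}, only case (b) needs proof. Let $P,Q$ be full with $[P]=[Q]$. The numbers $\tau(P)$, $\tau\in QT(\A)$, are bounded away from $0$. Applying (1) to an element $x$ of small trace, we get a full projection $e$ with $2\tau(e)<\tau(P)$ for all $\tau$. Since $e$ is full, $P\oplus e^{\oplus l}$ is equivalent to $Q\oplus e^{\oplus l}$ for some $l$.

If $l\geq1$, this gives two copies of $e$ under $p=P\oplus e^{\oplus l}$ whose complements are equivalent to $P\oplus e^{\oplus(l-1)}$ and $Q\oplus e^{\oplus(l-1)}$, respectively. By Lemma \ref{lem:stiefel} these complements are equivalent. Repeating this $l$ times proves the claim.
\end{proof}

\begin{lemma}\label{lem:compress}
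There is a constant $L$ with the following property. Let $\A$ be an admissible $C^*$-algebra which contains $D$ unitally, and let $0\neq e\leq p$ be projections in $D$. Then for every $w\in U(p\A p)$ there exists $w'\in U(e\A e)$ such that
\[
w\sim_Lw'+(p-e)\quad\text{in }p\A p .
\]
\end{lemma}
\begin{proof}
We use two facts about $D$: projections are compared by the trace, and the traces of the subprojections of a projection $f$ are dense in $[0,|f|]$.

\emph{Step 1. There is a constant $L_0$ which works whenever $|p|<4|e|$.}

In case (b), write $p-e=g_1+\dots+g_{10}$ with $3|g_i|<|e|$. Apply Lemma \ref{lem:stiefel} to $v_0=wg_1$ and $v_1=g_1$. This gives $w\sim_4yw$ with $ywg_1=g_1$, so $yw=w_1+g_1$ for a unitary $w_1$ in the corner of $p-g_1$. Continue with $w_1$ and $g_2$, and so on. Thus $40$ works in case (b).

In case (d), Theorem \ref{thm:nonstable} gives $w'\in U(e\A e)$ such that $w$ is homotopic to $w'+(p-e)$. It also shows that homotopic unitaries of $p\A p$ are related by $\sim_4$.

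Suppose that no constant works in case (a), or that none works in case (c). Choose counterexamples $\A_m,e_m,p_m,w_m$ to the constant $m$, all of the same type. Put
\[
\mathcal P=\prod_mp_m\A_mp_m,\qquad e=(e_m),\qquad w=(w_m).
\]
Since $p_m\precsim e_m^{\oplus4}$ for all $m$, the projection $e$ is full in $\mathcal P$. So $\K_1(e\mathcal Pe)\to\K_1(\mathcal P)$ is bijective.

In case (a), the algebras $\mathcal P$ and $e\mathcal Pe$ have stable rank one, as this property passes to corners and products (see \cite{Lor}). By Theorem \ref{thm:nonstable}, $w\sim_\lambda w'+(1-e)$ for some $w'\in U(e\mathcal Pe)$ and some finite $\lambda$. The $m$-th coordinate gives a contradiction for $m>\lambda$.

In case (c), apply the same argument to $\mathcal P\otimes\JS$ and $e\mathcal Pe\otimes\JS$. We get a finite $\lambda$ and unitaries $w_m'\in e_m\A_me_m\otimes\JS$ such that
\[
w_m\otimes1\sim_\lambda w_m'+(p_m-e_m)\otimes1\quad\text{in }p_m\A_mp_m\otimes\JS .
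\]
The first factor embedding $\JS\to\JS\otimes\JS$ is approximately unitarily equivalent to an isomorphism (\cite{JS}). Hence there is an isomorphism $\sigma:\A_m\otimes\JS\to\A_m$ with $\sigma(x\otimes1)$ as close as we wish to $x$ for $x=e_m,p_m,w_m$. After conjugating by a unitary close to $1$, we have $\sigma(e_m\otimes1)=e_m$ and $\sigma(p_m\otimes1)=p_m$. Then $w_m\sim_{\lambda+1}\sigma(w_m')+(p_m-e_m)$, which is a contradiction for $m>\lambda+1$.

\emph{Step 2. The constant $L=2L_0+6\pi$ works in general.}

We use induction on the least integer $t\geq0$ with $|p|<4\cdot3^t|e|$. Step 1 covers $t=0$. If $t>0$, choose a projection $f\in D$ with
\[
e\leq f\leq p,\qquad |p|/4<|f|<|p|/3 .
\]
By Step 1, $w\sim_{L_0}w_0+(p-f)$ for some $w_0\in U(f\A f)$. By induction, $w_0\sim_Lw_2$ in $f\A f$, where $w_2=w'+(f-e)$ and $w'\in U(e\A e)$. Let $w_1$ be the midpoint of this path.

The projection $p-f$ contains two orthogonal copies of $f$. In the resulting corner $M_3(f\A f)$ of $p\A p$, (\ref{eq:rot}) gives
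\begin{align*}
\diag(w_0,1,1)&\sim_\pi\diag(w_0,w_1^*,w_1)\sim_{L/2}\diag(w_1,w_1^*,w_2)\\
&\sim_\pi\diag(1,1,w_2)\sim_\pi\diag(w_2,1,1).
\end{align*}
So $w$ is joined to $w'+(p-e)$ by a path of length at most $L_0+3\pi+L/2=L$.
\end{proof}

The next lemma is a quantitative form of a familiar stable uniqueness argument (compare \cite{Dad,Phi94}). We include the proof. For elements $a,b$ of a unital $C^*$-algebra, let $d(a,b)$ be the infimum of $\|yay^*-b\|$ over all unitaries $y$. This is a pseudometric.

\begin{lemma}\label{lem:absorb}
Let $E$ be a unital $C^*$-algebra, and let $w\sim_\lambda w'$ in $E$. Then
\[
d(w\oplus\Gamma_m,\ w'\oplus\Gamma_m)\leq\frac{2\pi+\lambda}{m}\quad\text{in }M_{2m^2+1}(E).
\]
\end{lemma}
\begin{proof}
We begin with an observation. Let $f,g,f',g'\in C(\T)$, and let $\T=X_1\cup X_2$ with $X_1,X_2$ closed. If $(f',g')=(f,g)$ on $X_1$ and $(f',g')=(g,f)$ on $X_2$, then $d(f\oplus g,f'\oplus g')=0$. Indeed, the open set $O=\{|f-g|<\eta\}$ contains $X_1\cap X_2$. Conjugate by a rotation whose angle is a continuous function equal to $0$ on $X_1\setminus O$ and to $\pi/2$ on $X_2\setminus O$. The error is $0$ outside $O$ and at most $2\eta$ on $O$.

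Let $h=|\arg z|:\T\to[0,\pi]$ and $t_l=\pi l/m$. By the observation, $d(z\oplus\bar z,e^{ih}\oplus e^{-ih})=0$. Next apply it for $l=1,\dots,m-1$ in turn, with $X_1=\{h\leq t_l\}$ and $X_2=\{h\geq t_l\}$, to replace the pair
\[
e^{i\max(h,t_{l-1})},\ e^{it_l}\qquad\text{by}\qquad e^{i\min(\max(h,t_{l-1}),t_l)},\ e^{i\max(h,t_l)} .
\]
This turns $e^{ih}\oplus e^{it_1}\oplus\dots\oplus e^{it_{m-1}}$ into $e^{ih_1}\oplus\dots\oplus e^{ih_m}$, where $t_{l-1}\leq h_l\leq t_l$. The latter is within $\pi/m$ of $1\oplus e^{it_1}\oplus\dots\oplus e^{it_{m-1}}$. Do the same with the complex conjugates. By functional calculus we conclude that
\begin{equation}\label{eq:yy}
d(y\oplus y^*\oplus\Lambda_m,\ 1\oplus1\oplus\Lambda_m)\leq\pi/m\quad\text{for every }y\in U(E).
\end{equation}

Now choose unitaries $w=w_0,w_1,\dots,w_m=w'$ with $\|w_l-w_{l-1}\|\leq\lambda/m$. By (\ref{eq:yy}), $w\oplus\Gamma_m$ is at $d$-distance at most $\pi/m$ from
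\[
w_0\oplus\bigoplus_{l=1}^m(w_l\oplus w_l^*\oplus\Lambda_m),\quad\text{a permutation of}\quad w_m\oplus\bigoplus_{l=1}^m(w_{l-1}\oplus w_l^*\oplus\Lambda_m).
\]
Replacing $w_{l-1}$ by $w_l$ in the last sum costs $\lambda/m$. A second use of (\ref{eq:yy}) then leads to $w'\oplus\Gamma_m$ at cost $\pi/m$.
\end{proof}

\begin{proposition}\label{prop:extend}
Let $\A$ be admissible, and let $\kappa:G\to\K_0(\A)$ be a positive homomorphism. Let $\varphi:C_{N+2}\to\A$ be a unital homomorphism with $\varphi_*=\kappa\circ\iota$ on $\K_0$. Then there is a unital homomorphism $\psi:\A_\Theta\to\A$ such that $\psi=\varphi$ on $D_N$ and
\[
\|\psi(z_{l,j})-\varphi(z_{l,j})\|\leq2^{1-N}(L+3\pi+1)\quad\text{for }l\leq N,\ 1\leq j\leq r .
\]
\end{proposition}
\begin{proof}
We first extend $\varphi|_{D_{N+1}}$ to $D$. Suppose that $\Phi_k:D_k\to\A$ is unital, induces $\kappa\circ\iota$, and sends nonzero projections to full projections. This holds for $\Phi_{N+1}=\varphi|_{D_{N+1}}$, because nonzero projections of $D_{N+1}$ are full in $D_{N+2}$.

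Write $D_{k+1}=\bigoplus_iM_{d_i}$. By Lemma \ref{lem:full}(1), the image under $\kappa\circ\iota$ of the class of a minimal projection of $M_{d_i}$ is the class of a full projection $P_i$. By Lemma \ref{lem:full}(2), $\bigoplus_iP_i^{\oplus d_i}$ is equivalent to $1$. This yields a unital homomorphism $\Phi_{k+1}:D_{k+1}\to\A$ which induces $\kappa\circ\iota$ and sends nonzero projections to full ones. By Lemma \ref{lem:full}(2) again, $\Phi_{k+1}|_{D_k}$ and $\Phi_k$ send each minimal projection to equivalent projections. So they are unitarily equivalent, and we may take $\Phi_{k+1}$ to extend $\Phi_k$. We obtain a unital embedding of $D$, and we regard $D$ as a subalgebra of $\A$.

Put $w_{N+1,j}=\varphi(z_{N+1,j})$. By Lemma \ref{lem:compress}, we can choose unitaries $w_{k,j}\in e_{k,j}\A e_{k,j}$ recursively so that
\[
w_{k,j}\sim_Lw_{k+1,j}+(e_{k,j}-e_{k+1,j})\sim_\pi w_{k+1,j}+c_{k,j}\quad\text{for }k\geq N+1.
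\]
The second relation holds because $c_{k,j}$ has finite spectrum. For $k\geq N+1$, let $\varphi_k:C_k\to\A$ be the homomorphism which is the inclusion on $D_k$ and sends $z_{k,j}$ to $w_{k,j}$. Then $\varphi_{N+1}=\varphi|_{C_{N+1}}$. For $k\geq N$ we have
\begin{align*}
\varphi_{k+1}(z_{k,j})&=w_{k+1,j}+c_{k,j},\\
\varphi_{k+2}(z_{k,j})&=(w_{k+2,j}+c_{k+1,j})+c_{k,j}.
\end{align*}
The first terms on the right are related by $\sim_{L+\pi}$ in $E=e_{k+1,j}\A e_{k+1,j}$.

The $j$-th summand of $D_{k+1}$ contains $2m_k^2$ orthogonal minimal projections on which $c_{k,j}$ acts as $\Gamma_{m_k}$. Together with $e_{k+1,j}$ they determine a corner $M_{2m_k^2+1}(E)$ of $e_{k,j}\A e_{k,j}$. The two displayed unitaries commute with the unit of this corner and agree on its complement. So Lemma \ref{lem:absorb} gives $y_j\in U(e_{k,j}\A e_{k,j})$ with
\[
\|y_j\varphi_{k+2}(z_{k,j})y_j^*-\varphi_{k+1}(z_{k,j})\|<\eta_k:=2^{-k}(L+3\pi+1).
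\]
Let $Y_k$ be $\sum_{j\leq r}\sum_ie^{(j)}_{i1}y_je^{(j)}_{1i}$ plus the units of the remaining summands of $D_k$, with matrix units as in Lemma \ref{lem:model}. Then $Y_k$ is a unitary of $\A$ which commutes with $D_k$. Define $\psi_k:C_k\to\A$ for $k\geq N$ by
\[
\psi_k(x)=(Y_N\cdots Y_{k-1})\,\varphi_{k+1}(x)\,(Y_N\cdots Y_{k-1})^*,
\]
so that $\psi_N=\varphi|_{C_N}$. Then $\psi_{k+1}=\psi_k$ on $D_k$. For $l\leq k$ we have $z_{l,j}-z_{k,j}\in D_k$, and therefore
\[
\|\psi_{k+1}(z_{l,j})-\psi_k(z_{l,j})\|<\eta_k .
\]
Since $\sum_{k\geq N}\eta_k=2^{1-N}(L+3\pi+1)$, the maps $\psi_k$ converge pointwise on each $C_l$. Their limit extends to the required homomorphism.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $\Theta$ be nondegenerate, and let $0<\ep\leq\ep_0$. There exists $\delta>0$ such that, for every admissible $C^*$-algebra $\A$ and every $\delta$-representation $u$ in $\A$, the following are equivalent:
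\begin{itemize}
\item[(1)] there are unitaries $\tilde u_1,\dots,\tilde u_n\in\A$ with $\tilde u_k\tilde u_j=e^{2\pi i\theta_{jk}}\tilde u_j\tilde u_k$ and $\|\tilde u_j-u_j\|<\ep$ for all $j,k$;
\item[(2)] $\kappa_u$ is positive.
\end{itemize}
\end{theorem}
\begin{proof}
That (1) implies (2) is Lemma \ref{lem:nec}.

For the converse, choose $l$ and $*$-polynomials $x_1,\dots,x_n$ in the elements of $D_l$ and $z_{l,1},\dots,z_{l,r}$ such that $\|x_i-\fu_i\|<\ep/3$. Choose $N\geq l$ with the following property: any two homomorphisms on $C_l$ which agree on $D_l$, and differ by at most $2^{1-N}(L+3\pi+1)$ on each $z_{l,j}$, differ by less than $\ep/3$ on each $x_i$.

The algebra $C_{N+2}$ is a finite direct sum of matrix algebras over $\C$ and $C(\T)$, so it is semiprojective (see \cite{Lor}). Hence its inclusion in $\A_\Theta$ lifts to a unital homomorphism $\sigma:C_{N+2}\to\mathcal S_\delta$ for some $\delta\in(0,\delta_0]$. The group $\K_0(C_{N+2})$ is finitely generated. So after decreasing $\delta$ we have
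\[
\sigma_*=s\circ\iota\ \text{ on }\K_0(C_{N+2}),\qquad\|\sigma(x_i)-U_i\|<\ep/3\ \text{ for all }i .
\]
This $\delta$ depends only on $\ep$ and $\Theta$.

Let $u$ be a $\delta$-representation in an admissible $\A$ with $\kappa_u$ positive. Then $\varphi=\pi_u\circ\sigma$ satisfies $\varphi_*=\kappa_u\circ\iota$. Let $\psi$ be given by Proposition \ref{prop:extend}, and put $\tilde u_i=\psi(\fu_i)$. Then
\[
\|\tilde u_i-u_i\|\leq\|\fu_i-x_i\|+\|\psi(x_i)-\varphi(x_i)\|+\|\varphi(x_i)-u_i\|<\ep .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:trace}
In Theorem \ref{thm:main} take $\delta\leq\delta_1$, and suppose that $\K_0(\A)$ is ordered by traces. Then {\rm(1)} and {\rm(2)} are also equivalent to:
\begin{itemize}
\item[(3)] $\nu_I(u,\tau)=0$ for all $\tau\in T(\A)$ and all nonempty $I$ of even cardinality.
\end{itemize}
\end{theorem}
\begin{proof}
By Theorem \ref{thm:bott}, (3) says that $\tau_*\circ\kappa_u=(\tau_\Theta)_*$ for all $\tau\in T(\A)$. This follows from (1) by Lemma \ref{lem:nec}. Conversely, it implies that $\kappa_u(x)$ is strictly positive on $T(\A)$ for every nonzero $x\in G_+$, and this gives (2).
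\end{proof}

We record the low dimensional cases.

\begin{corollary}
Let $\Theta$, $\ep$, $\delta$, $\A$ and $u$ be as in Theorem \ref{thm:trace}.
\begin{itemize}
\item[(i)] If $n=2$ or $n=3$, then $u$ is within $\ep$ of an exact representation if and only if the numbers {\rm(\ref{eq:log})} vanish for all $j,k$ and all $\tau\in T(\A)$.
\item[(ii)] If $n=4$, the same holds after adding the single condition that $\nu_{\{1,2,3,4\}}(u,\tau)=0$ for all $\tau\in T(\A)$.
\end{itemize}
\end{corollary}

\section*{Appendix I}

Here we prove Theorem \ref{thm:C}(1). Given a degenerate $\Theta$, we construct an AF algebra $\A$, a number $\ep>0$, and $\delta$-representations $u$ in $\A$ with $\delta$ arbitrarily small. These satisfy the trace conditions and have $\kappa_u$ positive, but they are not within $\ep$ of any exact representation. An example with $n=3$ was first given in \cite{HW}.

\medskip
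\noindent{\bf (i) Case $n\geq3$.} Choose $0\neq x\in\Z^n$ with $\Theta x\in\Z^n$. For a tuple $v$ write $v^x=v_1^{x_1}\cdots v_n^{x_n}$. If $v$ is an exact representation, then $v^x$ commutes with every $v_j$.

We first find an exact representation $y$ for which $y^x$ is a scalar $\lambda$. Choose a basis $f_1,\dots,f_n$ of $\Z^n$ with $x=qf_n$ and $q\geq1$, and put $\theta'_{jk}=\langle f_j,\Theta f_k\rangle$. Then $q\theta'_{jn}\in\Z$ for all $j$. For $j<k$, choose a unital simple monotracial AF algebra $R_{jk}$ containing unitaries with
\[
t_{jk}s_{jk}=e^{2\pi i\theta'_{jk}}s_{jk}t_{jk}.
\]
We use \cite{PV} if $\theta'_{jk}$ is irrational, and matrices otherwise. For $k=n$ we take $R_{jn}=M_q$ and $t_{jn}^q=1$. In $R=\bigotimes_{j<k}R_{jk}$, the unitaries $y_l'=\prod_{j<l}t_{jl}\prod_{k>l}s_{lk}$ form an exact representation of $(\theta'_{jk})$, and $(y_n')^q=1$. Let $y_j=(y')^{c_j}$, where $c_j$ is the coordinate vector, in the basis $(f_l)$, of the $j$-th standard basis vector. Then $y$ has the required properties.

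Let $\A$ be the tensor product of $R$ with the universal UHF algebra. It is a simple AF algebra with a unique tracial state, and it contains $R\otimes M_{2m}$ unitally for every $m$. Since $n\geq3$, there are linearly independent $\alpha,\beta\in\Z^n$ orthogonal to $x$. Choose $\gamma\in\R^n$ with $\langle\gamma,x\rangle=\frac12$. In $M_{2m}$ put
\[
a=\Omega_m\oplus\Omega_m,\qquad b=S_m\oplus S_m^*,\qquad Q=1\oplus0,
\]
and define
\[
u_j(t)=y_j\otimes a^{\alpha_j}b^{\beta_j}\big(Q+e^{2\pi it\gamma_j}(1-Q)\big),\qquad 0\leq t\leq1 .
\]
This is a path of $\delta$-representations, where $\delta\to0$ as $m\to\infty$. Put $u=u(1)$.

The pair $(a,b)$ has Bott invariant zero. By \cite{ELP,GL}, its distance to a commuting pair of unitary matrices tends to $0$. So $u(0)$ is within $\ep_0$ of an exact representation for large $m$. By Lemma \ref{lem:nec} and Theorem \ref{thm:bott}, $\kappa_u=\kappa_{u(0)}$ is positive and $u$ satisfies the trace conditions.

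On the other hand, $\|u^x-\lambda(2Q-1)\|\to0$ as $m\to\infty$. Suppose that $\tilde u$ is an exact representation with $\|\tilde u-u\|<\ep$, where $\ep$ is small in terms of $x$ and $\ep_0$, and $m$ is large. Then $\tilde u^x$ has a spectral projection close to $Q$, and this projection commutes with all $\tilde u_j$. After conjugating $\tilde u$ by a unitary close to $1$, this projection equals $Q$, and we still have $\|\tilde u-u\|\leq\ep_0$. So $Qu$ is within $\ep_0$ of an exact representation in $Q\A Q$. Hence the numbers (\ref{eq:log}) vanish for $Qu$ and the tracial state of $Q\A Q$. But these numbers are
\[
\pm\frac{\alpha_j\beta_k-\alpha_k\beta_j}{m},
\]
and they are not all zero. This is a contradiction.

\medskip
\noindent{\bf (ii) Case $n=2$.} Now $q\theta_{12}\in\Z$ for some $q\geq1$. Let $y$ be an exact representation in $M_q$ with $y_1^q=y_2^q=1$. Let $\mathcal K^+$ be the unitization of the compact operators, and put
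\[
\A=M_q\otimes\mathcal K^+,\qquad u_1=y_1\otimes(\Omega_m\oplus1),\qquad u_2=y_2\otimes(S_m\oplus1).
\]
The only tracial state on $\A$ factors through the quotient $M_q$, and $\K_0(\A)$ is ordered by it. The image of $u$ in $M_q$ is exact, so the trace condition holds. Since $\tau_\Theta$ is faithful, $\kappa_u$ is positive.

For large $m$, the Exel trace formula shows that the Bott element of $(u_1^q,u_2^q)$ is $\pm q^3$ times the class of a minimal projection. This is nonzero in $\K_0(\A)$. If $\tilde u$ is exact, then $\tilde u_1^q$ and $\tilde u_2^q$ commute. Their joint spectrum is countable, so their Bott element is zero. By Lemma \ref{lem:nec} for the zero matrix, $\|u-\tilde u\|$ is bounded below independently of $m$.

\section*{Appendix II}

Here $\Theta$ is nondegenerate, and we keep the notation $G$, $D$, $D_k$, $C_k$ of Section \ref{sec:stab}.

\begin{proof}[Proof of Theorem \ref{thm:C}(2)]
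We adapt Villadsen's construction \cite{Vil}. We define spaces $Y_k$, each a finite product of $2$-spheres with the maximum metric, while passing to a subsequence of $(D_k)$.

Let $Y_1=S^2$. Given $Y_k$, choose a finite $1/k$-dense set $F_k\subset Y_k$. Choose $D_{k+1}$ so far out that the Bratteli diagram has at least $2^k|F_k|$ edges from each vertex at level $k$ to each vertex at level $k+1$. Let $E_k$ be the set of all these edges, and put $Y_{k+1}=Y_k^{E_k}$. For each pair of vertices, label $|F_k|$ of the edges between them by the constant maps onto the points of $F_k$. Label every other edge by the corresponding coordinate projection $Y_{k+1}\to Y_k$. These labels define diagonal embeddings of $V_k=C(Y_k)\otimes D_k$ in $V_{k+1}$. Let $V$ be the limit. It contains $D$ as the constant functions.

By the density of the sets $F_l$, a nonzero element of $V_k$ is full in $V_{l+1}$ for large $l$. So $V$ is simple. A simple unital AH algebra with diagonal connecting maps has stable rank one (\cite{EHT}). Among the paths between two given vertices, the proportion which involve only coordinate projections is at least $\prod_{k\geq1}(1-2^{-k})>\frac14$. Distinct such paths give projections onto disjoint sets of coordinates.

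Let $0<\delta\leq\delta_1$. For large $N$, unitaries in $C_N$ close to the $\fu_j$ form a $\delta$-representation. Evaluation at $1\in\T$ maps $C_N$ onto $D_N$ and is the identity on $\K_0$. So there is a $\delta$-representation $v$ in $D_N$ with $\iota\circ\kappa_v=\mathrm{id}_G$, by Lemma \ref{lem:nec}.

Choose a nonzero homomorphism $f:G\to\Z$ with $f([1])=0$. Fix a summand of $D_{N+1}$ and a minimal projection $e$ in it. In the corresponding summand of $V_{N+1}$, let $\xi$ be the class of the Hopf bundle over one factor $S^2$, minus the class of the trivial line bundle. Define
\[
\kappa:G\to\K_0(V),\qquad\kappa(g)=g+f(g)\xi .
\]
Bundles over $S^2$ of positive rank are classified by their rank and their first Chern number, and all Chern numbers occur. Hence there is a unital homomorphism $\varphi:D_N\to C(S^2)\otimes D_{N+1}\subset V$ with $\varphi_*=\kappa\circ\iota$. The $\delta$-representation $u=\varphi(v)$ has $\kappa_u=\kappa$. Every trace vanishes on $\xi$, so $u$ satisfies the trace conditions.

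The group $G$ is generated by positive elements of arbitrarily small trace. So there is $g\in G_+$ with $f(g)\neq0$ and $4(\tau_\Theta)_*(g)<|e|$. For all large $l$, the rank $\rho$ of $g$ in a summand of $D_l$ is less than a quarter of the rank of $e$ in that summand. The rank of $e$ is the number of paths from the vertex of $e$ to that summand. So in the corresponding summand of $V_l$, the class $\kappa(g)$ is represented by
\[
\rho+f(g)\sum_{i=1}^t([\xi_i]-1),\qquad t>\rho,
\]
where the $\xi_i$ are Hopf bundles over distinct factors of $Y_l$. Its $t$-th Chern class is $f(g)^t\prod_ic_1(\xi_i)\neq0$, so it is not the class of a bundle of rank $\rho$. As this holds for all large $l$, we get $\kappa(g)\notin\K_0(V)_+$. By Lemma \ref{lem:nec}, $u$ is not within $\ep_0$ of any exact representation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(3)]
We use Euler classes in the manner of \cite{Ror03,RR}. Approximating $\Theta$ by a rational matrix, we find a $\delta$-representation in some $M_d$. In the simple infinite dimensional algebra $\A_\Theta$, choose partial isometries $t_1,\dots,t_{d+1}$ with a common initial projection $e\neq0$ and orthogonal ranges. Choose $b_1,\dots,b_K$ with $\sum_ab_a^*eb_a=1$. Put $N=d(d+1)K$.

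Let $Y=\prod_{i\geq1}\C P^N$, and let $\xi_i$ be the pullback of the tautological line bundle over the $i$-th factor. Let $H'$ be the Hilbert $C(Y)$-module direct sum of the section modules of the $\xi_i$, and put $H=C(Y)\oplus H'$. Let $\A$ be the algebra of adjointable operators on $H^d$. It contains $M_d$ unitally, and hence contains a $\delta$-representation.

Each $\xi_i^{\oplus(N+1)}$ contains a trivial line bundle. By Kasparov's stabilization theorem, $(H^d)^{N+1}\cong\ell^2(C(Y))$. So $M_{N+1}(\A)$ is the multiplier algebra of $C(Y)\otimes\mathcal K$, which gives $\K_0(\A)=0$ and $T(\A)=\emptyset$.

Suppose that $\psi:\A_\Theta\to\A$ is a unital homomorphism. Let $\zeta\in H^d$ be the constant section $1$ of the first copy of $C(Y)$. At each point $y\in Y$, there is an index $a$ with $(\psi(eb_a)\zeta)(y)\neq0$. The $d+1$ vectors $(\psi(t_ib_a)\zeta)(y)$ are then nonzero and orthogonal, so they do not all lie in the fibre $\C^d$ of $C(Y)^d$. Therefore the components in $(H')^d$ of the $(d+1)K$ elements $\psi(t_ib_a)\zeta$ form an element of $(H')^N$ which vanishes nowhere.

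By compactness, some finite truncation of this element also vanishes nowhere. It restricts to a nowhere vanishing section of $\bigoplus_{i\leq l}\xi_i^{\oplus N}$ over $\prod_{i\leq l}\C P^N$. But this bundle has Euler class $\prod_{i\leq l}c_1(\xi_i)^N\neq0$. So $\A$ contains no exact representation.
\end{proof}

\end{document}
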